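\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bigO}{\mathscr{O}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\Cinf}{\mathscr{C}^\infty}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pscal}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Exponential localization by complex translations]{A short proof of
exponential localization\\ in 2D pure magnetic wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
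We give an elementary proof of the magnetic Agmon estimate of Guedes
Bonthonneau, Raymond and V\~u Ng\d{o}c, using complex magnetic translations
and the Lax--Milgram lemma. The proof needs no microlocal analysis, and it
removes one of their three assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field can trap a quantum particle without the help of an electric
potential. This article is about the rate at which the trapped states decay.
The operator under study is
\[
\Lh=(-ih\nabla-\mathbf A)^2=(hD_1-A_1)^2+(hD_2-A_2)^2\,,\qquad D=-i\partial\,,
\]
acting in $L^2(\R^2)$, where $h>0$ is small and $\mathbf A$ is a smooth real
vector potential with magnetic field $B=\partial_1A_2-\partial_2A_1$.

When $B$ is analytic and has a single non-degenerate well, Guedes Bonthonneau,
Raymond and V\~u Ng\d{o}c~\cite{GRV} proved that the low-lying eigenfunctions
are $\bigO(e^{-c/h})$ away from the well. Their proof goes through the
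Fourier--Bros--Iagolnitzer (FBI) transform and the calculus of
pseudo-differential operators with holomorphic symbols. We show that two lower
bounds on explicit quadratic forms are enough.

\subsection{Statement of the result}

We make two assumptions.
\begin{enumerate}[label=\textup{(\roman*)}., ref=\textup{(\roman*)}]
\item\label{as.i} The minimum $b_0$ of $B$ is positive, non-degenerate and
attained only at $0$, and $\liminf_{|x|\to\infty}B(x)>b_0$.
\item\label{as.ii} For some $a>0$, $B$ has a bounded holomorphic extension to
the strip $\R^2+i[-a,a]^2$.
\end{enumerate}

\begin{theorem}\label{thm.main}
Assume \ref{as.i} and \ref{as.ii}. Let $K>0$, and let $d:\R^2\to\R_+$ be a
continuous function such that, for some $C_d>0$,
\begin{equation}\label{eq.d}
d(x)\leq C_d\min(|x|^2,|x|)\,.
\end{equation}
There are $C,h_0,\epsilon>0$ with the following property. If $h\in(0,h_0)$,
$\mu\leq b_0+Kh$, and $u\in L^2(\R^2)$ solves $\Lh u=h\mu u$, then
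\[
\int_{\R^2}e^{\epsilon d(x)/h}|u(x)|^2\dd x\leq C\norm{u}^2_{L^2(\R^2)}\,.
\]
\end{theorem}

This contains \cite[Theorem~1.1]{GRV}. Indeed, the weights considered there
are Lipschitz and have a non-degenerate minimum $d(0)=0$, so they
satisfy~\eqref{eq.d}. That theorem also assumes that
$\int_0^{x_1}\partial_2B(s,x_2)\dd s$ is bounded on the strip, a condition
which its authors suspected to be technical. We do not need it. For instance,
$B=3-e^{-x_1^2}-e^{-x_2^2}$ violates it and satisfies \ref{as.i} and
\ref{as.ii}.

\subsection{Eigenvalues and WKB expansions}

For each fixed $\ell$, the $\ell$-th eigenvalue of $\Lh$ is $b_0h+\bigO(h^2)$,
see \cite{HK11,RVN15}. Theorem~\ref{thm.main} therefore covers any fixed
number of eigenfunctions. The WKB quasimodes of \cite{BR} have size
$e^{-\Re S/h}$, with $\Re S$ comparable to $|x|^2$ near $0$, in agreement with
the theorem. These results will not be used below.

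\subsection{Repairing the naive Agmon estimates}

Here is the idea of the proof. Conjugation by $e^{\tau x_2/h}$ turns
$hD_2-A_2$ into $hD_2-A_2+i\tau$, and lowers the real part of the quadratic
form by $\tau^2$. The positivity available to compensate is only $h(B-\mu)$.
This restricts the usual Agmon method to $\tau=\bigO(h^{1/2})$, see
\cite[Section~1.4]{GRV}.

Now take coordinates $y$, with $y_2=x_2$, in which the magnetic potential is
$y_1\dd y_2$. The imaginary shift of $hD_2-y_1$ is cancelled exactly if we also
translate $y_1$ by $i\tau$. The combined operation is the conjugation by
$e^{-\tau Q/h}$, where $Q=hD_1-y_2$. It leaves the magnetic derivatives
unchanged and only moves the argument of the coefficients. As these are real
and analytic, their real parts change by a \emph{relative} error
$\bigO(\tau^2)$. At energy $h$, the loss is then $h\tau^2$ instead of
$\tau^2$, and $\tau$ can be taken independent of $h$.

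This yields exponential decay with respect to $Q$. Decay with respect to
$W=hD_1$ follows from ellipticity, by the same lemma. Since $W$ and $Q$ commute
and $x_2=W-Q$, the Cauchy--Schwarz inequality gives decay in $x_2$.

\subsection{Related results}

To our knowledge, the proof in \cite{GRV} is the only earlier one. We borrow
from it the coordinates $y$, and the plan of treating an elliptic variable
first and the well second. We dispense with its metaplectic transformation,
its reduction to bounded symbols, its Toeplitz representation with
subprincipal term, and its weighted estimate of the inverse FBI transform.

The other closest work is that of Fournais, Guedes Bonthonneau, Morin and
Raymond~\cite{FGMR} on magnetic tunneling. The idea of placing an exponential
weight on the guiding center variable, which is our $Q$ up to sign, appears
there. Under symmetry and further assumptions on $B$, they obtain an almost
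optimal decay rate in this variable, by means of a parametrix with
operator-valued symbols and a Fefferman--Phong inequality. Their estimate
concerns a phase space variable rather than the position. Our method makes no
attempt at the optimal rate.

Continuing an eigenfunction analytically along a unitary group is the method
of Combes and Thomas~\cite{CT}. Complex translations are classical in the
theory of the Stark effect~\cite{AH}, also with a magnetic field~\cite{FK},
and the group generated by $Q$ consists of magnetic translations~\cite{Zak}.
Filling a well to make an operator invertible is a familiar device from the
Helffer--Sj\"ostrand theory~\cite{HS}. Finally, the role of analyticity in
magnetic Gaussian decay goes back to Erd\H{o}s~\cite{Erdos} and
Nakamura~\cite{Nakamura}, who considered electric wells.

\subsection{Organization and strategy}

Section~\ref{sec.2} rewrites the eigenvalue equation in the coordinates $y$.
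In Section~\ref{sec.3}, we deform its quadratic form along the groups
generated by $W$ and $Q$, and prove the two lower bounds. Section~\ref{sec.4}
turns them into exponential estimates in $W$ and $Q$.
Theorem~\ref{thm.main} follows in Section~\ref{sec.5}.

Apart from textbook analysis, we only use the fact that $\Lh$ is essentially
self-adjoint on $\Cinf_0(\R^2)$ when $\mathbf A$ is smooth~\cite{LS}. It
ensures that an $L^2$ solution of $\Lh u=h\mu u$ belongs to the form domain,
in which $\Cinf_0(\R^2)$ is dense.

\section{Normal form}\label{sec.2}

In the rest of the paper, $h\in(0,1]$, $\mu\leq b_0+Kh$, and $u\neq0$ is an
$L^2$ solution of $\Lh u=h\mu u$. The letters $c,C$ stand for positive
constants that depend only on $B$ and $K$. The norm and the scalar product are
those of $L^2$, the latter being linear in its first argument. A dot denotes
the bilinear product on $\C^2$.

\subsection{Darboux coordinates}

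A change of gauge does not affect $|u|$, so we take
\[
A_1=0\,,\qquad A_2(x)=\int_0^{x_1}B(s,x_2)\dd s\,.
\]
The operators $P_j=hD_{x_j}-A_j$ satisfy $[P_1,P_2]=ihB$. Hence, for
$v\in\Cinf_0(\R^2)$,
\begin{equation}\label{eq.comm}
\norm{P_1v}^2+\norm{P_2v}^2=\norm{(P_1+iP_2)v}^2+h\int_{\R^2} B|v|^2\dd x\,.
\end{equation}
Since $B\geq b_0$, the map $x\mapsto y=(A_2(x),x_2)$ is a diffeomorphism of
$\R^2$, and $\mathrm dy=B\dd x$. We set
\[
\psi(y)=u(x)\,,\qquad\beta(y)=B(x)\,,\qquad\alpha(y)=\partial_2A_2(x)\,.
\]
From now on, $D_j=-i\partial_{y_j}$. In the new coordinates, the operators
$B^{-1/2}P_j$ become the components of $X=(X_1,X_2)$, where
\[
X_1=\beta^{1/2}hD_1\,,\qquad X_2=\beta^{-1/2}(hD_2-y_1+\alpha hD_1)\,.
\]
If $f(y)=v(x)$, the left-hand side of \eqref{eq.comm} equals $\norm{Xf}^2$,
the norm being that of $L^2(\mathrm dy)$. From \eqref{eq.comm} and from the
expression of $X_1$, we get
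\begin{equation}\label{eq.lower}
\norm{Xf}^2\geq h\norm f^2\,,\qquad\norm{Xf}^2\geq b_0\norm{hD_1f}^2\,.
\end{equation}

Let $\cH\subset L^2(\mathrm dy)$ be the form domain of $\Lh$, written in the
coordinates $y$. It is a Hilbert space for the norm $\norm{Xf}$, in which
$\Cinf_0(\R^2)$ is dense, and \eqref{eq.lower} holds on $\cH$. We define
\[
q(f,g)=\pscal{Xf}{Xg}-h\mu\pscal{\beta^{-1}f}{g}\,.
\]
The eigenvalue equation says that $\psi\in\cH$ and
\begin{equation}\label{eq.eigen}
q(\psi,g)=0\qquad\text{for all }g\in\cH\,.
\end{equation}
In particular, $\mu>0$. Assumption~\ref{as.i} gives
$B(x)-b_0\geq c\min(|x|^2,1)$. As $B$ is bounded and $y_2=x_2$, it follows
that
\begin{equation}\label{eq.well}
1-\frac{b_0}{\beta(y)}\geq c\min(y_2^2,1)\,.
\end{equation}

\subsection{Analyticity of the coefficients}

For real $t$, let $\beta_t(y)=\beta(y_1+t,y_2)$ and
$\alpha_t(y)=\alpha(y_1+t,y_2)$. The function $\alpha$ may be unbounded, but
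only its increments will matter.

\begin{lemma}\label{lem.hol}
There is $t_0>0$ such that $\beta_t$, $\beta_t^{-1}$ and $\alpha_t-\alpha$
extend to bounded holomorphic functions of $t$ in the disc $\{|t|<t_0\}$, with
values in $L^\infty(\R^2)$.
\end{lemma}

\begin{proof}
By the Cauchy estimates, we may decrease $a$ so that $\nabla B$ is bounded and
$|B|\geq b_0/2$ on the strip. Let $t_0=ab_0/2$ and fix $x\in\R^2$. By Cauchy's
existence theorem, the problem
\[
\phi'(t)=\frac1{B(\phi(t),x_2)}\,,\qquad\phi(0)=x_1\,,
\]
has a holomorphic solution for $|t|<t_0$, with $|\phi(t)-x_1|\leq a$. For real
$t$, this solution is real and $A_2(\phi(t),x_2)=y_1+t$. Therefore
\[
\beta_t(y)=B(\phi(t),x_2)\,,\qquad
\alpha_t(y)-\alpha(y)=\int_{x_1}^{\phi(t)}\partial_2B(z,x_2)\dd z\,.
\]
These formulas extend the three functions holomorphically in $t$, with bounds
uniform in $(t,y)$. By the Cauchy estimates again, their Taylor series in $t$
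converge in $L^\infty(\R^2)$.
\end{proof}

\section{About complex translations}\label{sec.3}

Consider the self-adjoint operators
\[
W=hD_1\,,\qquad Q=hD_1-y_2\,.
\]
Let $f\mapsto\hat f(\eta,y_2)$ be the unitary semiclassical Fourier transform
in $y_1$. It turns $W$ and $Q$ into the multiplications by $\eta$ and
$\eta-y_2$. In particular, functions of $W$, $Q$ and $y_2$ commute with each
other. For real $t$,
\[
e^{itW/h}f(y)=f(y_1+t,y_2)\,,\qquad
e^{itQ/h}f(y)=e^{-ity_2/h}f(y_1+t,y_2)\,.
\]

\subsection{The deformed quadratic forms}

Let $Z\in\{W,Q\}$ and $U_t=e^{itZ/h}$, with $t\in(-t_0,t_0)$. Conjugation by
$U_t$ fixes $hD_1$ and changes $\alpha,\beta$ into $\alpha_t,\beta_t$.
Moreover,
\[
U_t(hD_2-y_1)U_{-t}=
\begin{cases}hD_2-y_1-t&\text{if }Z=W\,,\\ hD_2-y_1&\text{if }Z=Q\,.\end{cases}
\]
Set $\mathbf e=(0,\beta^{-1/2})$ if $Z=W$, and $\mathbf e=0$ if $Z=Q$. On
$\Cinf_0(\R^2)$, we obtain
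\[
U_tXU_{-t}=\rho_t^{-1/2}\begin{pmatrix}\rho_t&0\\ \nu_t&1\end{pmatrix}
(X-t\mathbf e)\,,\qquad
\rho_t=\frac{\beta_t}{\beta}\,,\quad\nu_t=\frac{\alpha_t-\alpha}{\beta}\,.
\]
By Lemma~\ref{lem.hol} and by density, $U_{\pm t}$ is thus bounded on $\cH$,
and
\begin{equation}\label{eq.conj}
q(U_{-t}f,U_{-t}g)=q^Z_t(f,g)\qquad\text{for all }f,g\in\cH\,,
\end{equation}
where
\begin{equation}\label{eq.qt}
q_t^Z(f,g)=\int_{\R^2}M_t(Xf-t\mathbf ef)\cdot
(\overline{Xg}-t\mathbf e\overline g)\dd y-h\mu\pscal{\beta_t^{-1}f}{g}
\end{equation}
and
\[
M_t=\frac1{\rho_t}\begin{pmatrix}\rho_t^2+\nu_t^2&\nu_t\\ \nu_t&1\end{pmatrix}.
\]
By Lemma~\ref{lem.hol}, formula \eqref{eq.qt} makes sense for complex $t$ with
$|t|<t_0$. It defines a norm-holomorphic family of bounded sesquilinear forms
on $\cH$.

\subsection{Lower bounds}

The factor $h$ in front of the error term in \eqref{eq.Q} below is the key
point of the paper.

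\begin{lemma}\label{lem.coercive}
There is $s_0\in(0,t_0)$, depending only on $B$, such that, for all
$s\in[-s_0,s_0]$, $f\in\cH$ and $Z\in\{W,Q\}$,
\begin{align}
\Re q^Z_{is}(f,f)&\geq\tfrac12\norm{Xf}^2-C(s^2+h)\norm f^2\,,
\label{eq.garding}\\
\Re q^Q_{is}(f,f)&\geq h\int_{\R^2}\big(c\min(y_2^2,1)-C(s^2+h)\big)|f|^2\dd y\,.
\label{eq.Q}
\end{align}
\end{lemma}

\begin{proof}
The matrix $M_t$ is real and symmetric for real $t$, and $M_0=\mathrm{Id}$.
Hence $M_{is}=\mathrm{Id}+isM'+\bigO(s^2)$ uniformly in $y$, with $M'$ real
and symmetric. For $\zeta\in\C^2$, the number $isM'\zeta\cdot\overline\zeta$
is purely imaginary, so that
\[
\Re(M_{is}\zeta\cdot\overline\zeta)\geq(1-Cs^2)|\zeta|^2\,.
\]
We choose $s_0$ so that this factor is at least $\frac34$ for $|s|\leq s_0$.
In the same way, $\Re\beta_{is}^{-1}=\beta^{-1}+\bigO(s^2)$. Since
$0<\mu\leq b_0+Kh$, this gives
\[
\mu\Re\beta_{is}^{-1}\leq\frac{b_0}\beta+C(s^2+h)\,.
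\]
When $Z=Q$ we have $\mathbf e=0$, and therefore
\[
\Re q^Q_{is}(f,f)\geq(1-Cs^2)\norm{Xf}^2
-h\int_{\R^2}\Big(\frac{b_0}\beta+C(s^2+h)\Big)|f|^2\dd y\,.
\]
This implies \eqref{eq.garding} for $Z=Q$. Together with
$\norm{Xf}^2\geq h\norm f^2$ and \eqref{eq.well}, it also implies
\eqref{eq.Q}. When $Z=W$, the additional terms, which contain $\mathbf e$, are
bounded in modulus by
\[
C|s|\,\norm{Xf}\,\norm f+Cs^2\norm f^2\leq\tfrac14\norm{Xf}^2+C's^2\norm f^2\,,
\]
and \eqref{eq.garding} follows in this case too.
\end{proof}

\section{Phase space Agmon estimates}\label{sec.4}

The aim of this section is the following estimate. It is part of the statement
that the left-hand side is finite.

\begin{theorem}\label{thm.WQ}
There are $\tau_0,h_0,C>0$, depending only on $B$ and $K$, such that, for all
$h\in(0,h_0)$, $\tau\in(-\tau_0,\tau_0)$ and $Z\in\{W,Q\}$,
\[
\norm{e^{\tau Z/h}\psi}\leq Ce^{C\tau^2/h}\norm\psi\,.
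\]
\end{theorem}

\subsection{Filling the well}

Let $(Y,\gamma)=(W,1)$ if $Z=W$, and $(Y,\gamma)=(y_2,h)$ if $Z=Q$. We use
\eqref{eq.garding} and \eqref{eq.lower} in the first case, and \eqref{eq.Q} in
the second. In both cases we find, for $|s|\leq s_0$ and $f\in\cH$,
\[
\Re q^Z_{is}(f,f)\geq\gamma c_1\pscal{\min(Y^2,1)f}{f}
-\gamma C_1(s^2+h)\norm f^2\,,
\]
where $c_1,C_1>0$ depend only on $B$ and $K$. Fix $\tau_0\in(0,s_0]$ and
$h_0\in(0,1]$ with $2C_1(\tau_0^2+h_0)\leq c_1$. Given $|\tau|<\tau_0$ and
$h<h_0$, define $r\in(0,1]$, $\delta>0$ and an orthogonal projection $\chi$ by
\[
r^2=\frac{2C_1}{c_1}(\tau^2+h)\,,\qquad\delta=\gamma C_1(\tau^2+h)\,,\qquad
\chi=\mathbf 1_{[-r,r]}(Y)\,.
\]
Then $\gamma c_1\min(Y^2,1)\geq\gamma c_1r^2(1-\chi)=2\delta(1-\chi)$, whence
\begin{equation}\label{eq.filled}
\Re q^Z_{is}(f,f)+2\delta\pscal{\chi f}{f}\geq\delta\norm f^2
\qquad\text{for }|s|\leq|\tau|\,.
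\end{equation}

\subsection{A Combes--Thomas argument}

The projection $\chi$ commutes with $U_t$, so it is not affected by the
deformation. This allows us to control $\psi$ by $\chi\psi$.

\begin{lemma}\label{lem.CT}
With the above notation, assume that $e^{sZ/h}\chi\psi\in L^2$ for all
$s\in(-\tau_0,\tau_0)$. Then $e^{\tau Z/h}\psi\in L^2$ and
\[
\norm{e^{\tau Z/h}\psi}\leq2\norm{e^{\tau Z/h}\chi\psi}\,.
\]
\end{lemma}

\begin{proof}
Let $p_t(f,g)=q_t^Z(f,g)+2\delta\pscal{\chi f}{g}$. For $t$ in the segment
$[0,-i\tau]$, the bounds \eqref{eq.garding} and \eqref{eq.filled} give
\[
(1+C/\delta)\Re p_t(f,f)\geq\tfrac12\norm{Xf}^2\,.
\]
By continuity, $p_t$ is coercive on $\cH$ for all $t$ in a connected open
neighborhood $\Omega\subset\{|t|<\tau_0\}$ of this segment. (The size of
$\Omega$ may depend on $h$ and plays no role.) By the Lax--Milgram lemma, for
each $t\in\Omega$ there is a unique $v(t)\in\cH$ such that
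\begin{equation}\label{eq.LM}
p_t(v(t),g)=2\delta\pscal{e^{itZ/h}\chi\psi}{g}\qquad\text{for all }g\in\cH\,.
\end{equation}
Our assumption makes $t\mapsto e^{itZ/h}\chi\psi\in L^2$ holomorphic for
$|\Im t|<\tau_0$. Since the inverse of a holomorphic family of invertible
operators is holomorphic, so is $v:\Omega\to\cH$.

For real $t\in\Omega$, \eqref{eq.conj} and \eqref{eq.eigen} give
$q_t^Z(U_t\psi,g)=q(\psi,U_{-t}g)=0$. As $\chi U_t=U_t\chi$, the function
$U_t\psi$ solves \eqref{eq.LM}, and thus $v(t)=U_t\psi$. Let
$E_n=\mathbf 1_{[-n,n]}(Z)$. The two sides of
\[
E_nv(t)=e^{itZ/h}E_n\psi
\]
are holomorphic in $\Omega$ and agree for real $t$ near $0$, so they agree in
$\Omega$. Take $t=-i\tau$ and let $n\to\infty$. By monotone convergence,
$e^{\tau Z/h}\psi$ belongs to $L^2$, and it equals $v(-i\tau)$.

Finally, we choose $t=-i\tau$ and $g=v(-i\tau)$ in \eqref{eq.LM}. With
\eqref{eq.filled}, we get
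\[
\delta\norm{v(-i\tau)}^2\leq
2\delta\norm{e^{\tau Z/h}\chi\psi}\,\norm{v(-i\tau)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.WQ}]
First let $Z=W$, so that $\chi=\mathbf 1_{[-r,r]}(W)$. For every real $s$, we
have $\norm{e^{sW/h}\chi\psi}\leq e^{|s|r/h}\norm\psi$. Lemma~\ref{lem.CT}
gives
\[
\norm{e^{\tau W/h}\psi}\leq2e^{|\tau|r/h}\norm\psi\,.
\]
As $\tau$ was arbitrary, $e^{sW/h}\psi\in L^2$ whenever $|s|<\tau_0$.

Now let $Z=Q=W-y_2$, so that $\chi=\mathbf 1_{[-r,r]}(y_2)$. For $|s|<\tau_0$,
we have $\norm{e^{sQ/h}\chi\psi}\leq e^{|s|r/h}\norm{e^{sW/h}\psi}<\infty$.
Lemma~\ref{lem.CT} applies again and gives
\[
\norm{e^{\tau Q/h}\psi}\leq2e^{|\tau|r/h}\norm{e^{\tau W/h}\psi}
\leq4e^{2|\tau|r/h}\norm\psi\,.
\]
Since $|\tau|r\leq C(\tau^2+h)$, the theorem follows.
\end{proof}

\section{Space exponential decay}\label{sec.5}

We return to the variable $x$, beginning with linear weights.

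\begin{proposition}\label{prop.linear}
There are $\tau_0,h_0,\Lambda,C>0$, depending only on $B$ and $K$, such that,
for all $h\in(0,h_0)$, $\tau\in(-\tau_0,\tau_0)$ and $j\in\{1,2\}$,
\begin{equation}\label{eq.linear}
\int_{\R^2}e^{\tau x_j/h}|u|^2\dd x\leq Ce^{\Lambda\tau^2/h}\norm u^2\,.
\end{equation}
\end{proposition}

\begin{proof}
By Plancherel's formula in $y_1$ and the Cauchy--Schwarz inequality,
\begin{align*}
\int_{\R^2}e^{\tau y_2/h}|\psi|^2\dd y
&=\int_{\R^2}e^{\tau\eta/h}|\hat\psi|\;e^{-\tau(\eta-y_2)/h}|\hat\psi|
\dd\eta\dd y_2\\
&\leq\norm{e^{\tau W/h}\psi}\,\norm{e^{-\tau Q/h}\psi}\,.
\end{align*}
Recall that $y_2=x_2$ and $\mathrm dy=B\dd x$, with $b_0\leq B\leq C$. Thus
Theorem~\ref{thm.WQ} gives \eqref{eq.linear} for $j=2$. A rotation of angle
$\pi/2$ turns $\Lh$ into a magnetic Laplacian for the rotated field, which
still satisfies \ref{as.i} and \ref{as.ii}. This gives the case $j=1$.
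\end{proof}

It remains to average over $\tau$, as one does for sub-Gaussian random
variables.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We may assume that $h_0\leq\tau_0^2/4$. Consider the even function
\[
w(s)=h^{-1/2}\int_{-\tau_0}^{\tau_0}e^{(\tau s-2\Lambda\tau^2)/h}\dd\tau\,.
\]
By \eqref{eq.linear} and Tonelli's theorem,
\begin{equation}\label{eq.w}
\int_{\R^2}w(x_j)|u|^2\dd x\leq C\sqrt{\pi/\Lambda}\,\norm u^2\,,\qquad j=1,2\,.
\end{equation}
Let $\theta=\min\big(\frac{\tau_0}2,\frac1{8\Lambda}\big)$. For $s\geq0$, set
$\tau_*=\theta\min(s,1)$. The interval $[\tau_*,\tau_*+h^{1/2}]$ is contained
in $[0,\tau_0]$, and on it
\[
\tau s-2\Lambda\tau^2\geq\tau_*s-4\Lambda\tau_*^2-4\Lambda h
\geq\frac\theta2\min(s^2,s)-4\Lambda h\,.
\]
Hence $w(s)\geq e^{-4\Lambda}e^{\theta\min(s^2,s)/(2h)}$. For
$s=\max(|x_1|,|x_2|)$, \eqref{eq.d} gives $d(x)\leq2C_d\min(s^2,s)$. With
$\epsilon=\theta/(4C_d)$, we obtain
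\[
e^{\epsilon d(x)/h}\leq e^{4\Lambda}\big(w(x_1)+w(x_2)\big)\,,
\]
and \eqref{eq.w} concludes the proof.
\end{proof}

\end{document}
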